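# Descent sets, peak sets and valley sets are the only nontrivial bicompatible permutation statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Tang's conjecture that, up to equivalence, exactly four permutation statistics are both shuffle-compatible and substring-compatible: the trivial statistic, the descent set, the peak set and the valley set. We prove a stronger finite form: compatibility up to length $2N-1$ forces the classification up to length $N$. As consequences, we determine all Hopf quotients of QSym obtained by identifying fundamental quasisymmetric functions of equal degree, and all sets of consecutive patterns of a given length whose occurrence set is shuffle-compatible.

## 1. Introduction

A *permutation* is a finite sequence of distinct numbers, called its letters. A *statistic* is a function $\mathrm{st}$ on permutations that depends only on the relative order of the letters. We may therefore allow real letters.

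The *classes* of $\mathrm{st}$ are the sets of permutations with a given length and a given value of $\mathrm{st}$. One statistic *refines* another if each of its classes lies in a class of the other. Two statistics are *equivalent* if they have the same classes. A statistic is *trivial in length $n$* if it has only one class of that length.

The basic examples are the constant statistic $\mathrm{triv}$ and

$$\mathrm{Des}(\pi)=\{i:\pi_i>\pi_{i+1}\},$$

$$\mathrm{Pk}(\pi)=\{i:\pi_{i-1}<\pi_i>\pi_{i+1}\},\qquad \mathrm{Val}(\pi)=\{i:\pi_{i-1}>\pi_i<\pi_{i+1}\}.$$

A *shuffle* of two permutations with disjoint letters is an interleaving of them. A statistic is:

* *shuffle-compatible* (Gessel and Zhuang [4]) if the classes of disjoint permutations $\pi,\sigma$ determine the multiset of classes of their shuffles;
* *substring-compatible* (Tang [11]) if, for all $i\le j$, the class of $\pi$ determines the class of $\pi_i\pi_{i+1}\cdots\pi_j$;
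* *bicompatible* if it has both properties.

### Previous results

The descent set is shuffle-compatible by Stanley's theory of $P$-partitions [9]. The peak set is shuffle-compatible by Stembridge's theory of enriched $P$-partitions [10], and the valley set follows by symmetry. All three are clearly substring-compatible.

Many other statistics are shuffle-compatible [1, 4, 5, 12]. Gessel and Zhuang conjectured that every such statistic is a *descent statistic*, meaning that $\mathrm{Des}$ refines it. Kantarcı Oğuz [6] disproved this and asked which additional conditions would make it true.

Tang [11] showed that the classes of a bicompatible statistic form a basis of a Hopf algebra. For $\mathrm{Des}$ this is the algebra QSym of quasisymmetric functions, and for $\mathrm{Pk}$ it is Stembridge's peak algebra. Tang conjectured that $\mathrm{triv}$, $\mathrm{Des}$, $\mathrm{Pk}$ and $\mathrm{Val}$ are the only bicompatible statistics.

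To our knowledge, the best previous results are the following two from [11], where SAT computations are also used.

* Any further bicompatible statistic is trivial in all lengths at most $6$.
* The first length in which a bicompatible statistic is nontrivial must be a prime power.

These leave open a counterexample that first becomes nontrivial in a prime-power length $7,8,9,11,\dots$.

### New results

**Theorem 1.** *Every bicompatible statistic is equivalent to $\mathrm{triv}$, $\mathrm{Des}$, $\mathrm{Pk}$ or $\mathrm{Val}$.*

In particular, the Gessel–Zhuang conjecture holds for substring-compatible statistics.

Call a statistic *bicompatible up to length $L$* if both conditions hold whenever all permutations involved, including the shuffles, have length at most $L$.

**Theorem 2.** *Let $N\ge3$, and let $\mathrm{st}$ be bicompatible up to length $2N-1$. Then the restriction of $\mathrm{st}$ to permutations of length at most $N$ is equivalent to that of $\mathrm{triv}$, $\mathrm{Des}$, $\mathrm{Pk}$ or $\mathrm{Val}$.*

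Theorem 2 implies Theorem 1, because one of the four alternatives must hold for infinitely many $N$.

We give two applications. In the first, $F_I$ is the fundamental quasisymmetric function indexed by the composition $I$. The peak and valley sets of $I$ are those of any permutation with descent composition $I$.

**Corollary 3.** *Let $\approx$ be an equivalence relation on compositions that relates only compositions of equal size. Then $\operatorname{span}_{\mathbb Q}\{F_I-F_J: I\approx J\}$ is a Hopf ideal of QSym if and only if $\approx$ is one of these four relations: equality; same size and peak set; same size and valley set; same size.*

For $\Gamma\subseteq S_n$, let $\mathrm{Occ}_\Gamma(\pi)$ be the set of $i$ such that $\pi_i\cdots\pi_{i+n-1}$ has the relative order of a member of $\Gamma$.

**Corollary 4.** *Let $\emptyset\ne\Gamma\subsetneq S_n$. Then $\mathrm{Occ}_\Gamma$ is shuffle-compatible if and only if either $n=2$, or $n=3$ and one of $\Gamma$, $S_3\setminus\Gamma$ is $\{132,231\}$ or $\{213,312\}$.*

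### Method

Yang and Yan [12], building on Baker-Jarvis and Sagan [1], prove shuffle-compatibility using a move that transfers one letter from one birun (maximal monotone substring) to another. They cut each shuffle into three parts, so that only the middle part needs analysis. They then iterate the move until they reach a canonical permutation.

Similar moves appear in our proof, which shows that compatibility of an unknown statistic forces invariance under birun moves. We place two windows so that they share one letter, and shuffle in a permutation of length one, two or three. The resulting sum has a left part, a middle part and a right part. For suitable test functions each outer part collapses to one term, and the remaining identity factors as a product equal to zero.

Shuffling in one letter shows that the statistic is a descent statistic. Two letters give the birun moves, unless the statistic is $\mathrm{Des}$. Three letters show that the only proper coarsening of $\mathrm{Pk}$ or $\mathrm{Val}$ that can occur is $\mathrm{triv}$.

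The proof uses neither computation nor the partial results of [11]. The only outside result needed for Theorem 2 is the product rule (6) for fundamental quasisymmetric functions, together with their linear independence.

## 2. Primitive class functions

In Sections 2–6, fix $N\ge3$ and a statistic $\mathrm{st}$ that is bicompatible up to length $2N-1$.

Write $|\pi|$ for the length of $\pi$, $\pi^r$ for its reversal, and $\pi ⧢ \sigma$ for the formal sum of the shuffles of $\pi$ and $\sigma$. Juxtaposition denotes concatenation. These operations, and all numerical functions of permutations, are extended linearly. The operation $⧢$ is associative and commutative.

A *class function of length $n$* is a $\mathbb Q$-valued function on permutations of length $n$ that is constant on the classes of $\mathrm{st}$. It is *primitive* if

$$f(\pi ⧢ \sigma)=0$$

for all nonempty disjoint $\pi,\sigma$ with $|\pi|+|\sigma|=n$. Let $\mathcal P$ be the set of primitive class functions of lengths $2,\dots,N$. A constant member of $\mathcal P$ is zero.

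The next two lemmas adapt classical facts about Lie elements and the first Eulerian idempotent; see Reutenauer [8]. We include their proofs.

**Lemma 5.** *Let $\mathrm{st}_0$ be a substring-compatible statistic. If every $f\in\mathcal P$ is constant on the classes of $\mathrm{st}_0$, then $\mathrm{st}_0$ refines $\mathrm{st}$ in all lengths at most $N$.*

*Proof.* We show by induction on $n\le N$ that every class function $h$ of length $n$ is constant on the classes of $\mathrm{st}_0$. This is clear for $n\le 1$, so let $n\ge2$.

For a nonempty permutation $\tau$, put

$$C_k(\tau)=\sum \tau^{(1)} ⧢ \cdots ⧢ \tau^{(k)},$$

summed over all factorizations $\tau=\tau^{(1)}\cdots\tau^{(k)}$ into $k$ nonempty substrings. Let $h_k=h\circ C_k$, so that $h_1=h$.

For $k\ge2$, repeated use of shuffle-compatibility shows that $h_k(\tau)$ is determined by the $\mathrm{st}$-classes of the proper substrings of $\tau$ in their respective positions. Hence $h_k$ is a class function. By induction and the substring-compatibility of $\mathrm{st}_0$, it is also constant on the classes of $\mathrm{st}_0$. It therefore suffices to show that the class function

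$$f=\sum_{k=1}^n\frac{(-1)^{k-1}}{k}\,h_k$$

is primitive.

For a positive integer $t$, define $\Psi_t$ in the same way as $C_t$, but allowing empty factors. For nonempty $\tau$,

$$\Psi_t(\tau)=\sum_{k\ge1}\binom tk C_k(\tau).$$

This is a polynomial in $t$ with zero constant term. When $|\tau|=n$, the coefficient of $t$ in $h(\Psi_t(\tau))$ is $f(\tau)$.

Choosing a shuffle of $\pi$ and $\sigma$ and cutting it into $t$ pieces is the same as cutting each of $\pi,\sigma$ into $t$ pieces and shuffling corresponding pieces. Thus

$$\Psi_t(\pi ⧢ \sigma)=\Psi_t(\pi) ⧢ \Psi_t(\sigma).$$

If $\pi$ and $\sigma$ are nonempty, the right side is divisible by $t^2$. Hence $f(\pi ⧢ \sigma)=0$. ∎

**Lemma 6.** *Let $f\in\mathcal P$ have length $n$.*

*(a) For every permutation $uxv$ of length $n$, where $x$ is a letter and $u,v$ may be empty,*

$$f(uxv)=(-1)^{|v|}f\big((u ⧢ v^r)\,x\big).\tag{1}$$

*(b) We have $f(\tau^r)=(-1)^{n-1}f(\tau)$ for all $\tau$ of length $n$.*

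*(c) If changing the last letter never changes the value of $f$, then $f=0$. The same holds for the first letter.*

*Proof.* Write $v=v_1\cdots v_q$. For $0\le i\le q$, let

$$T_i=(uxv_1\cdots v_i) ⧢ (v_qv_{q-1}\cdots v_{i+1}).$$

Let $A_i$ be the sum of the terms of $T_i$ that end with the last letter of the first factor. For $i<q$, the other terms end with $v_{i+1}$, and their sum is

$$\big((uxv_1\cdots v_i) ⧢ (v_q\cdots v_{i+2})\big)v_{i+1}=A_{i+1}.$$

Primitivity gives $f(A_i)+f(A_{i+1})=f(T_i)=0$. Since $A_0=(u ⧢ v^r)x$ and $A_q=uxv$, this proves (a). Taking $u$ empty gives (b).

Suppose that $f$ is independent of the last letter. By (1), changing any single letter leaves $f$ unchanged. Any two relative orders can be realized on disjoint sets of letters, and one permutation can then be turned into the other a letter at a time. So $f$ is constant, and hence zero. The statement about the first letter follows from (b). ∎

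For $f,f'\in\mathcal P$ of lengths $n,n'$, define

$$(f\star f')(\tau)=f(\tau_1\cdots\tau_n)\,f'(\tau_n\cdots\tau_{n+n'-1}).\tag{2}$$

The two windows share the letter $\tau_n$. By substring-compatibility, $f\star f'$ is a class function. Its length is at most $2N-1$, so shuffle-compatibility applies to it.

## 3. Shuffling in one letter

**Lemma 7.** *Let $f\in\mathcal P$ have length $n$. Let $u,v$ be disjoint permutations of length $n-1$. Let $a$ be the last letter of $u$ and $b$ the first letter of $v$. For every letter $y$ not in $uv$,*

$$\big(f(uy)-f(ub)\big)\big(f(yv)-f(av)\big)=0.\tag{3}$$

*Proof.* We evaluate $g=f\star f$ on $(uv) ⧢ y$, dividing the shuffles into three groups according to the position of $y$.

* If $y$ is in a position less than $n$, the right window is $av$. The left window runs over all terms of $u ⧢ y$ except $uy$. By primitivity, these shuffles contribute $-f(uy)f(av)$.
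* If $y$ is in position $n$, the contribution is $f(uy)f(yv)$.
* If $y$ is in a position greater than $n$, the left window is $ub$. The right window runs over all terms of $v ⧢ y$ except $yv$. These shuffles contribute $-f(ub)f(yv)$.

Adding the three contributions gives

$$g\big((uv) ⧢ y\big)=\big(f(uy)-f(ub)\big)\big(f(yv)-f(av)\big)-f(ub)f(av).$$

All one-letter permutations lie in the same class, so the left side is independent of $y$. Hence the product in (3) is independent of $y$. It vanishes when $y$ is so close to $b$ that $uy$ and $ub$ have the same relative order. ∎

**Proposition 8.** *Every $f\in\mathcal P$ depends only on the descent set. Consequently, $\mathrm{Des}$ refines $\mathrm{st}$ in all lengths at most $N$.*

*Proof.* Let $f$ have length $n$.

*Step 1: $f(us)=f(ut)$ whenever the letters $s,t$ lie on the same side of the last letter $a$ of $u$.*

Suppose instead that $f(us)\ne f(ut)$. We treat the case $a<s<t$. The other case follows by reversing all inequalities.

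Let $v$ be any permutation of length $n-1$, with first letter $b$. Let $y$ be a letter not in $v$, and let $z$ be smaller than $y$ and all letters of $v$. Choose an increasing bijection $\theta:\mathbb R\to\mathbb R$ with

$$\theta(a)=z,\qquad \{\theta(s),\theta(t)\}=\{y,b\}.$$

After perturbing $\theta$ at the letters of $u$ other than $a$, we may assume that $\tilde u=\theta(u)$ is disjoint from $v$. The permutation $\tilde u$ does not contain $y$, it ends in $z$, and $f(\tilde uy)\ne f(\tilde ub)$. Lemma 7 now gives $f(yv)=f(zv)$.

For any two choices of $y$ we can use the same $z$. Thus $f$ is independent of the first letter. By Lemma 6(c), $f=0$, a contradiction.

*Step 2: changing one letter without changing the descent set preserves $f$.*

Suppose that $uxv$ and $ux'v$ have the same descent set. Then $x$ and $x'$ lie on the same side of each neighbouring letter. Every term $\rho$ of $u ⧢ v^r$ ends in one of these neighbours, so $f(\rho x)=f(\rho x')$ by Step 1. Equation (1) gives $f(uxv)=f(ux'v)$.

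*Step 3: such changes connect each descent class.*

Let $\pi,\pi'$ have length $n$ and the same descent set. After a translation, every letter of $\pi'$ exceeds every letter of $\pi$. Replace the letters $\pi_i$ by $\pi'_i$ one at a time, in decreasing order of $\pi'_i$.

At any stage, consider adjacent positions $i,j$. If both or neither have been replaced, they compare as they do in $\pi$. If only $i$ has been replaced, then $\pi'_i>\pi'_j$ and hence $\pi_i>\pi_j$. This agrees with the current comparison $\pi'_i>\pi_j$. So the descent set never changes, and $f(\pi)=f(\pi')$ by Step 2.

The last assertion of the proposition follows from Lemma 5. ∎

## 4. An identity for longer shuffles

The *descent word* $d(\pi)$ of a nonempty permutation $\pi$ has length $|\pi|-1$. Its $i$th letter is $U$ if $\pi_i<\pi_{i+1}$, and $D$ otherwise. We work in the noncommutative polynomial ring $\mathbb Q\langle U,D\rangle$, extend $d$ linearly, and put

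$$E=U-D.$$

By Proposition 8, a function $f\in\mathcal P$ of length $m+1$ can be regarded as a linear functional on the homogeneous polynomials of degree $m$. We call $m$ the *degree* of $f$. If $X,Y$ are homogeneous of the same degrees as $f,f'$ respectively, then (2) becomes

$$(f\star f')(XY)=f(X)f'(Y).\tag{4}$$

Let $X\mapsto X^*$ be the linear map that reverses each word and interchanges $U$ and $D$. Then $E^*=-E$ and $d(\pi^r)=d(\pi)^*$. Lemma 6(b) says that

$$f(X^*)=(-1)^m f(X).\tag{5}$$

Below, $\alpha,\beta,\gamma,\delta,\eta,c,w$ denote words in $U,D$, possibly empty. We write $w_{<i}$ and $w_{>i}$ for the parts of $w$ before and after its $i$th letter. For $k\ge2$, define

$$P_k(w)=E^{k-1}Dw+\sum_{i=1}^{|w|}w_{<i}\,UE^{k-1}D\,w_{>i}+wUE^{k-1}.$$

**Lemma 9.** *Write $E^{k-1}=\sum_s\varepsilon_s s$, where $s$ runs over the words of length $k-1$ and $\varepsilon_s=\pm1$. Let $d(\pi)=w$. For each $s$, choose $\sigma_s$ disjoint from $\pi$ with $d(\sigma_s)=s$. Then*

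$$P_k(w)=\sum_s\varepsilon_s\,d(\pi ⧢ \sigma_s).$$

*Proof.* For a word $w$ of length $\ell$, let

$$F_w=\sum x_{i_0}x_{i_1}\cdots x_{i_\ell},$$

summed over positive integers satisfying $i_{r-1}\le i_r$ when $w_r=U$, and $i_{r-1}<i_r$ when $w_r=D$. These are the fundamental quasisymmetric functions of positive degree. Extend $w\mapsto F_w$ linearly. The $F_w$ are linearly independent, and for nonempty disjoint $\pi,\sigma$ they satisfy [3, 4, 9]

$$F_{d(\pi)}F_{d(\sigma)}=F_{d(\pi ⧢ \sigma)}.\tag{6}$$

So it suffices to show that $F_wF_{E^{k-1}}=F_{P_k(w)}$.

A factor $E$ in position $r$ imposes the condition $i_{r-1}=i_r$. In particular, $F_{E^{k-1}}=\sum_jx_j^k$. Given $i_0\le\cdots\le i_\ell$ and $j$, exactly one of the following holds:

$$j<i_0;\qquad i_{r-1}\le j<i_r\ \text{ for a unique } r;\qquad i_\ell\le j.$$

Insert $k$ copies of $j$ at the corresponding place. In the middle case, the condition imposed by $w_r$ holds automatically. The three cases give exactly the three parts of $F_{P_k(w)}$. ∎

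**Lemma 10.** *Suppose that $\mathrm{st}$ is trivial in length $k\ge2$. Let $f,f'\in\mathcal P$ have degrees $m,m'\ge k$. For all words $\alpha,c,\beta$ of lengths $m-k$, $k$, $m'-k$ respectively,*

$$\begin{aligned}
&\sum_{j=1}^k f(\alpha c_{<j}UE^{k-j})\,f'(E^{j-1}Dc_{>j}\beta)\\
&\qquad=f(\alpha UE^{k-1})\,f'(c\beta)+f(\alpha c)\,f'(E^{k-1}D\beta).
\end{aligned}\tag{7}$$

*Proof.* Lemma 9 and primitivity give

$$f(P_k(\alpha))=0,\qquad f'(P_k(\beta))=0.$$

Now apply Lemma 9 to $w=\alpha c\beta$. All the $\sigma_s$ lie in one class, so $(f\star f')(\pi ⧢ \sigma_s)$ does not depend on $s$. Since $\sum_s\varepsilon_s=0$, we obtain

$$(f\star f')\big(P_k(\alpha c\beta)\big)=0.$$

Split $P_k(\alpha c\beta)$ into its left, middle and right parts:

$$\begin{aligned}
P_k(\alpha c\beta)={}&\big(P_k(\alpha)-\alpha UE^{k-1}\big)\,(c\beta)\\
&+\sum_{j=1}^k(\alpha c_{<j}UE^{k-j})\,(E^{j-1}Dc_{>j}\beta)\\
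&+(\alpha c)\,\big(P_k(\beta)-E^{k-1}D\beta\big).
\end{aligned}$$

In each product, the first factor has degree $m$ and the second has degree $m'$. Applying $f\star f'$ and using (4) gives (7). ∎

## 5. Shuffling in two letters forces birun moves

In this section, assume that $\mathrm{st}$ is trivial in length $2$. Then the members of $\mathcal P$ of degree $1$ are zero.

Let $f,f'\in\mathcal P$ have degrees at least $2$. Equation (7) with $k=2$ and $c=UU$ reads

$$f(\alpha UE)f'(DU\beta)+f(\alpha UU)f'(ED\beta)=f(\alpha UE)f'(UU\beta)+f(\alpha UU)f'(ED\beta).$$

Therefore

$$f(\alpha UE)\,f'(EU\beta)=0.\tag{8}$$

The pairs $(f,\alpha)$ and $(f',\beta)$ can be chosen independently. So either the first factor always vanishes or the second always vanishes. Since $(EU\beta)^*=-\beta^*DE$, equation (5) shows that one of the following holds simultaneously for all $f\in\mathcal P$ of degree at least $2$ and all words $\alpha,\beta$ of the appropriate length:

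* **(P)** $f(\alpha DE)=0$ and $f(EU\beta)=0$;
* **(V)** $f(\alpha UE)=0$ and $f(ED\beta)=0$.

Negating all letters interchanges $U$ and $D$. Replacing $\mathrm{st}$ by the statistic $\pi\mapsto\mathrm{st}(-\pi)$ therefore interchanges (P) and (V). This replacement preserves our hypotheses and interchanges $\mathrm{Pk}$ and $\mathrm{Val}$. So it suffices to study (P).

Pad a word $w$ to form $DwU$. A *slide* replaces a factor $DUU$ of the padded word by $DDU$. It moves a valley one step to the right, transferring one letter from an increasing birun to the preceding decreasing birun. The changed symbol always belongs to $w$.

These moves also appear, in the language of compositions, in Clark and Zhuang's description of the kernel of $\mathrm{Pk}$ [2]. The next proposition shows that invariance under them is forced.

**Proposition 11.** *If (P) holds, then every $f\in\mathcal P$ is invariant under slides and depends only on the peak set. Consequently, $\mathrm{Pk}$ refines $\mathrm{st}$ in all lengths at most $N$.*

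*Proof.* We may assume that $f$ has degree at least $2$. A slide at the first position of $w$ is $UU\beta\mapsto DU\beta$. A slide at the last position is $\alpha DU\mapsto\alpha DD$. Both preserve $f$ by (P).

For an interior slide, we must show that $f(\gamma DEU\delta)=0$. Choose disjoint nonempty permutations $u,v$, with all letters greater than $3$, such that $d(u)=\gamma$ and $d(v)=\delta$. Then

$$d(u\,2\,3\,v)=\gamma DUU\delta,\qquad d(u\,2\,1\,v)=\gamma DDU\delta.$$

By (1),

$$f(\gamma DEU\delta)=(-1)^{|v|}\sum_\rho\big(f(\rho\,3)-f(\rho\,1)\big),$$

where $\rho$ runs over the shuffles of $u\,2$ and $v^r$.

If $\rho$ ends in a letter of $v$, then $\rho\,3$ and $\rho\,1$ have the same descent word, so the summand is zero. Otherwise $\rho$ ends in $2$, preceded by a larger letter. The summand then has the form $f(\alpha DE)$, which is zero by (P). Thus every slide preserves $f$.

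We now reduce to a canonical word. Each slide decreases the number of $U$'s, so we can apply slides until none is possible. Slides neither create nor destroy a factor $UD$, so they preserve the peak set.

The final padded word has no factor $UU$, because the leftmost such factor would be preceded by $D$ and would allow a slide. Hence every $U$ of the final unpadded word is followed by a $D$ of that word. Its $U$'s are therefore exactly in the positions $i-1$ for which $i$ is a peak.

The final word depends only on the length and the peak set, and so $f$ does too. The last assertion follows from Lemma 5. ∎

## 6. Shuffling in three letters

**Proposition 12.** *If $\mathrm{st}$ is trivial in lengths $2$ and $3$, then it is trivial in all lengths at most $N$.*

*Proof.* By symmetry, assume (P). By Lemma 5 with $\mathrm{st}_0=\mathrm{triv}$, it suffices to show that every $f\in\mathcal P$ is zero. In degrees $1$ and $2$, $f$ is constant and hence zero. So let $f$ have degree $m\ge3$.

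Equation (7) with $f'=f$, $k=3$ and $c=DDU$ reads

$$\begin{aligned}
&f(\alpha UEE)f(DDU\beta)+f(\alpha DUE)f(EDU\beta)+f(\alpha DDU)f(EED\beta)\\
&\qquad=f(\alpha UEE)f(DDU\beta)+f(\alpha DDU)f(EED\beta).
\end{aligned}$$

Thus $f(\alpha DUE)f(EDU\beta)=0$.

Take $\beta=\alpha^*$. Since $(\alpha DUE)^*=-EDU\alpha^*$, equation (5) shows that the two factors agree up to sign. Hence

$$f(\alpha DUE)=0\qquad\text{for every word $\alpha$ of length } m-3.\tag{9}$$

We claim that $f(\gamma E)=0$ for every word $\gamma$ of length $m-1$. If $\gamma$ ends in $D$, this is part of (P).

Otherwise write $\gamma=\eta U^jU$, where $j\ge0$ and $\eta$ is empty or ends in $D$. Applying $j$ slides turns $\gamma U$ into $\eta D^jUU$, and $\gamma D$ into $\eta D^jUD$. By Proposition 11,

$$f(\gamma E)=f(\eta D^jUE).$$

The word $\eta D^j$ has length $m-2\ge1$ and ends in $D$. So the right side is zero by (9), which proves the claim.

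The claim says that $f(\gamma U)=f(\gamma D)$ for all $\gamma$. Thus $f$ is independent of the last letter, and $f=0$ by Lemma 6(c). ∎

**Proof of Theorem 2.** All comparisons below concern lengths at most $N$. There are three cases.

1. *The statistic is nontrivial in length $2$.* It then distinguishes $12$ from $21$, so it refines $\mathrm{Des}$ by substring-compatibility. By Proposition 8, it is equivalent to $\mathrm{Des}$.

2. *The statistic is trivial in length $2$ and nontrivial in length $3$.* Suppose that (P) holds. By Proposition 11, $\mathrm{Pk}$ refines $\mathrm{st}$. Since $\mathrm{Pk}$ has only two classes in length $3$, the two statistics have the same classes in that length. Substring-compatibility now shows that $\mathrm{st}$ determines whether each position is a peak. Hence $\mathrm{st}$ is equivalent to $\mathrm{Pk}$. If (V) holds instead, then $\mathrm{st}$ is equivalent to $\mathrm{Val}$ by symmetry.

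3. *The statistic is trivial in lengths $2$ and $3$.* By Proposition 12, it is equivalent to $\mathrm{triv}$.

This proves Theorem 2, and with it Theorem 1. ∎

## 7. Proofs of the corollaries

**Proof of Corollary 3.** Let $K$ be the given span, and let $\mathrm{st}(\pi)$ be the $\approx$-class of the descent composition of $\pi$. Write $F_\pi$ for the fundamental function indexed by that composition, with $F_\emptyset=1$. The quotient $\mathrm{QSym}/K$ has a basis indexed by the classes of $\mathrm{st}$, and $F_\pi$ maps to the basis element of its class.

By (6), $K$ is an ideal if and only if $\mathrm{st}$ is shuffle-compatible, as observed by Grinberg [5]. The coproduct of QSym is given by [7]

$$\Delta F_\pi=\sum_{i=0}^{n}F_{\pi_1\cdots\pi_i}\otimes F_{\pi_{i+1}\cdots\pi_n},\qquad n=|\pi|.$$

Its terms lie in different bidegrees. Hence $K$ is a coideal if and only if the class of $\pi$ determines the class of each prefix and each suffix. Every substring is a suffix of a prefix, so this condition is substring-compatibility.

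A graded bi-ideal of a connected graded Hopf algebra is a Hopf ideal. Thus $K$ is a Hopf ideal exactly when $\mathrm{st}$ is bicompatible, and Theorem 1 applies. ∎

**Proof of Corollary 4.** The statistic $\mathrm{Occ}_\Gamma$ is substring-compatible and is trivial in lengths less than $n$. In length $n$, its two classes are given by $\Gamma$ and $S_n\setminus\Gamma$.

By Theorem 1, it is shuffle-compatible exactly when it is equivalent to $\mathrm{Des}$, $\mathrm{Pk}$ or $\mathrm{Val}$. Comparing classes in the first nontrivial length gives the listed sets $\Gamma$. Conversely, each listed set gives a statistic equivalent to one of these three. ∎

## 8. Two remarks on the hypotheses

**Lengths beyond $N$ are needed in Theorem 2.** Let $p\ge5$ be prime, and let $\mathrm{maj}(\pi)$ be the sum of the descents of $\pi$. Define $\mathrm{st}$ to be trivial in lengths less than $p$, and to be $\mathrm{maj}$ modulo $p$ in length $p$.

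By Stanley's shuffle theorem [9], the generating function of $\mathrm{maj}$ over the shuffles of $\pi$ and $\sigma$ is

$$q^{\mathrm{maj}(\pi)+\mathrm{maj}(\sigma)}\binom{|\pi|+|\sigma|}{|\pi|}_q.$$

For nonempty $\pi,\sigma$ of total length $p$, this vanishes at every primitive $p$th root of unity. So all residues modulo $p$ occur equally often. Thus $\mathrm{st}$ is bicompatible up to length $p$, but it is not the restriction of any of the four statistics. We do not claim that the bound $2N-1$ is optimal.

**One-letter shuffles alone do not give the classification.** The statistic $\mathrm{Pk}\cup\mathrm{Val}$ records the descent word up to interchanging $U$ and $D$, and it is substring-compatible. Its distribution on $\pi ⧢ y$, for a single letter $y$, depends only on the class of $\pi$. This follows from the shuffle-compatibility of $\mathrm{Des}$ and the symmetry that negates all letters. Yet this statistic is not equivalent to any of the four in Theorem 1.
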